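\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[plain]{fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newenvironment{proofclaim}{\par\noindent{\it Proof of claim}. }{\hfill$\lozenge$\par\addvspace{6pt}}

\newcommand{\dict}{\vec{\chi}_{\rm a}}
\newcommand{\chia}{\chi_{\rm a}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Pcal}{\mathcal{P}}
\let\leq\leqslant
\let\geq\geqslant

\title{Oriented planar graphs have acyclic dichromatic number\\ at most four}
\author{Claude}
\date{Autonomous unpublished manuscript}

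\begin{document}
\maketitle

\begin{abstract}
The acyclic dichromatic number $\dict(D)$ of an oriented graph $D$ is the least number of colours needed to colour its vertices so that no directed cycle is monochromatic or alternates between two colours. Borodin's acyclic $5$-colour theorem gives $\dict(D)\leq 5$ when $D$ is planar, and Bang-Jensen, Picasarri-Arrieta, and Yeo conjectured that the right bound is $3$. We prove that every oriented planar graph satisfies $\dict(D)\leq 4$, and that the colour classes can moreover be chosen to induce forests. The proof uses neither Borodin's theorem nor the Four Colour Theorem. Its main tool is a rank condition in characteristic~$2$, of the kind found in rigidity theory, which guarantees that every orientation of a graph becomes acyclic after reversing a cut that separates none of a list of prescribed pairs. We also determine the largest acyclic dichromatic number of an oriented graph of treewidth $k$: it is $k$ for $1\leq k\leq 3$ and $k+1$ for $k\geq 4$. In particular, the conjecture holds for treewidth~$3$.

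\medskip
\noindent{\bf Keywords:} Acyclic dichromatic number; planar graphs; acyclic colouring; switching; bipartite rigidity; treewidth.
\end{abstract}

\section{Introduction}

We refer to~\cite{BG} for standard notions on digraphs. Graphs are simple, and an {\bf oriented graph} is an orientation of a graph. Undirected notions, such as planarity or treewidth, apply to an oriented graph through its underlying graph. For disjoint sets of vertices $X,Y$ of a graph or digraph $D$, we write $D[X,Y]$ for the bipartite subgraph on $X\cup Y$ formed by all edges or arcs between $X$ and $Y$.

Let $D$ be an oriented graph. A mapping $\varphi\colon V(D)\to[k]$, with colour classes $V_1,\dots,V_k$, is an {\bf acyclic $k$-dicolouring} if none of the digraphs $D[V_i]$ and $D[V_i,V_j]$, $i\neq j$, has a directed cycle. A path or cycle of $D[V_i,V_j]$ is said to {\bf alternate} between $i$ and $j$. The smallest $k$ for which such a mapping exists is the {\bf acyclic dichromatic number} $\dict(D)$. This parameter was introduced by Bang-Jensen, Picasarri-Arrieta, and Yeo~\cite{BPY}. It combines the dichromatic number of Neumann-Lara~\cite{NL} with Gr\"unbaum's {\bf acyclic chromatic number} $\chia(G)$~\cite{Gr}, the least number of colours in a proper colouring of a graph $G$ in which every cycle receives at least three colours. Clearly, $\dict(D)\leq\chia(G)$ for every orientation $D$ of $G$.

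The central result on acyclic colourings is the theorem of Borodin~\cite{Bo} that $\chia(G)\leq5$ for every planar graph $G$. This bound is tight~\cite{Gr}, and it implies $\dict(D)\leq5$ for every oriented planar graph $D$. Bang-Jensen {\it et al.} constructed an oriented planar graph which requires three colours, and proposed the following.

\begin{conjecture}[Bang-Jensen {\it et al.}~\cite{BPY}]\label{conj:planar}
If $D$ is an oriented planar graph, then $\dict(D)\leq3$.
\end{conjecture}

Two conjectures of~\cite{BPY} on tournaments have since been proved by Aboulker, Charbit, Coulomb, Nurse, and Picasarri-Arrieta~\cite{ACCNP}, and Liu, Yang, and Zhang~\cite{LYZ} sharpened the bound of~\cite{BPY} for random tournaments. For planar graphs, to our knowledge, nothing better than the undirected bound was known. Our main result is that the directed problem needs fewer colours than the undirected one.

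\begin{theorem}\label{thm:main}
Every oriented planar graph has an acyclic $4$-dicolouring in which each colour class induces a forest.
\end{theorem}

The maximum of $\dict$ over oriented planar graphs is therefore $3$ or $4$. We do not decide between the two values, so Conjecture~\ref{conj:planar} remains open. We do confirm it for treewidth $3$, as part of the following exact result.

\begin{theorem}\label{thm:tw}
Let $k\geq 1$. The maximum of $\dict(D)$ over all oriented graphs $D$ of treewidth at most $k$ equals $k$ if $k\leq3$, and equals $k+1$ if $k\geq4$.
\end{theorem}

Graphs of treewidth $4$ have acyclic chromatic number at most $5$. Theorem~\ref{thm:tw} thus also shows that an acyclic $5$-colouring of the underlying graph is not enough, by itself, to obtain Theorem~\ref{thm:main}.

Our proof of Theorem~\ref{thm:main} does not use Borodin's theorem. It starts from a partition $(A,B)$ of the vertices in which neither part contains a cycle of length at least $4$, given by a theorem of Thomassen~\cite{Th}. We then look for a set $S$ such that reversing the arcs with exactly one end in $S$ makes $D[A,B]$ acyclic, and we use the four classes $A\cap S$, $A\setminus S$, $B\cap S$, and $B\setminus S$. The difficulty is that the same set $S$ has to split the triangles inside $A$ and inside $B$. An algebraic argument achieves this when these triangles bound faces. The interiors of the other triangles are coloured recursively, with the four colours paired differently.

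Section~\ref{sec:switch} contains the algebraic criterion, which holds for arbitrary graphs. In Section~\ref{sec:planar} we verify it for the bipartite graphs arising from Thomassen's partition, and we deduce Theorem~\ref{thm:main}. Theorem~\ref{thm:tw} is proved in Section~\ref{sec:tw}, and Section~\ref{sec:remarks} collects some open problems.

\section{Switching to an acyclic orientation}\label{sec:switch}

For an oriented graph $D$ and $S\subseteq V(D)$, let $D^S$ be obtained from $D$ by reversing every arc with exactly one end in $S$. This operation is called {\bf switching} (or pushing) at $S$. If $D^S$ is acyclic, then $(S,V(D)\setminus S)$ is an acyclic $2$-dicolouring of $D$. Such a set $S$ exists when $D$ is $2$-degenerate~\cite[Section~6]{BPY}. It also exists when $D$ is planar and triangle-free, as follows by duality from a theorem of Frank and Kir\'aly~\cite{FK} on strong orientations with prescribed parities; for the bipartite planar case, in the language of signed graphs, see Kardo\v{s} {\it et al.}~\cite{KNNW}. We need a version in which some vertices are required to be switched together.

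Let $G=(V,E)$ be a graph and $\Pcal$ a partition of $V$. Given a field $\KK$ of characteristic $2$ and $t=(t_v)_{v\in V}\in\KK^V$, a {\bf $t$-stress} of $(G,\Pcal)$ is a mapping $\sigma\colon E\to\KK$ such that
\begin{align}
\sum_{u\in N(v)}\sigma(uv)&=0 &&\text{for every }v\in V,\text{ and}\tag{S1}\label{S1}\\
\sum_{v\in X}\ \sum_{u\in N(v)}t_u\,\sigma(uv)&=0 &&\text{for every }X\in\Pcal.\tag{S2}\label{S2}
\end{align}
The pair $(G,\Pcal)$ is {\bf stress-free} if, for some $\KK$ and $t$, its only $t$-stress is zero. We call $t$ {\bf generic} if the $t_v$ are independent indeterminates and $\KK=\FF_2(t_v:v\in V)$. A stress-free pair has no nonzero $t$-stress for generic $t$. Indeed, the minors of order $|E|$ of the linear system above are polynomials in $t$ over $\FF_2$, and a polynomial which is nonzero at some point is a nonzero polynomial.

\begin{theorem}\label{thm:switch}
If $(G,\Pcal)$ is stress-free, then for every orientation $D$ of $G$ there is a union $S$ of parts of $\Pcal$ such that $D^S$ is acyclic.
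\end{theorem}

When all parts of $\Pcal$ are singletons, stresses are the characteristic $2$ version of the dependencies in Kalai's $2$-hyperconnectivity matroid~\cite{Ka}. In this case, for generic $t$, the support of a $t$-stress has no vertex of degree $1$ or $2$, so Theorem~\ref{thm:switch} contains the result of~\cite{BPY} on $2$-degenerate graphs. Our proof extracts a sequence of edge contractions from a nonzero determinant. This is close in spirit to Bernstein's tropical treatment of rank-two matrix completion~\cite{Be}. Linear algebra with indeterminates in characteristic $2$ was applied to related parity problems by Szegedy and Szegedy~\cite{SS}.

The induction requires a more general statement. Let $H=(V,E)$ be a loopless multigraph, and let $t$ be generic. For $v\in V$, define $g_v\in\KK^E$ by
\[
g_v(e)=\begin{cases}1/(t_u+t_v)&\text{if $e$ has ends $u$ and $v$,}\\ 0&\text{if $e$ is not incident with $v$.}\end{cases}
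\]
For an orientation $D$ of $H$ and $w\in\FF_2^E$, let $D+w$ be obtained from $D$ by reversing the edges $e$ with $w(e)=1$.

\begin{lemma}\label{lem:span}
Let $W$ be a subspace of $\FF_2^E$ such that $W\cup\{g_v:v\in V\}$ spans $\KK^E$ over $\KK$. Then for every orientation $D$ of $H$ there is $w\in W$ such that $D+w$ is acyclic.
\end{lemma}
\begin{proof}
We use induction on $|V|$. Recall that the rank of a matrix does not change when the field is extended. If $W=\FF_2^E$, and in particular if $E=\varnothing$, the statement holds because $H$ has an acyclic orientation. Otherwise, take a basis $w_1,\dots,w_r$ of $W$ and complete it to a basis of $\KK^E$ with vectors $g_v$, $v\in U$, where $\varnothing\neq U\subseteq V$. Let $M$ be the square matrix having these vectors as columns, and let $\Delta=\det M\neq0$.

Expanding the determinant, we can write $\Delta=f/h$, where $h$ is a product of linear forms $t_u+t_v$ with $u,v$ adjacent, and $f$ is a homogeneous polynomial of degree $\deg h-|U|<\deg h$. Hence there are adjacent vertices $x,y$ such that $\ell=t_x+t_y$ divides the denominator of $\Delta$ in lowest terms. Let $R\subseteq\KK$ be the ring of rational functions whose denominator in lowest terms is not divisible by $\ell$, so that $\Delta\notin R$. Let $F$ be the set of edges between $x$ and $y$. The only entries of $M$ which can lie outside $R$ are those of $g_x$ and $g_y$ in the rows of $F$, and they are equal to $1/\ell$. Thus $U$ meets $\{x,y\}$, say $y\in U$.

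Let $H'$ be the loopless multigraph obtained by deleting $F$ and merging $y$ into $x$. Its edge set is $E'=E\setminus F$. Let $\KK'=\FF_2(t_v:v\neq y)$, and let $g'_v$, $v\neq y$, be the vectors associated with $H'$. We regard vectors indexed by $E'$ as vectors indexed by $E$ which vanish on $F$. Finally, let $W^+$ be the subspace of $\FF_2^E$ spanned by $W$ and the indicator vector $\mathbf 1_F$.

\begin{claim}\label{cl:span}
The set $W^+\cup\{g'_v:v\neq y\}$ spans $(\KK')^E$ over $\KK'$.
\end{claim}
\begin{proofclaim}
If $x\in U$, replace the column $g_x$ of $M$ by $g_x+g_y$, which vanishes on $F$. Then, in all cases, multiply the column $g_y$ by $\ell$. The resulting matrix $M'$ has its entries in $R$, and $\det M'=\ell\Delta\notin\ell R$. The substitution $t_y\mapsto t_x$ is a ring homomorphism $R\to\KK'$ with kernel $\ell R$, so it maps $M'$ to a nonsingular matrix. The columns of this matrix are $w_1,\dots,w_r$, the vector $\mathbf 1_F$, and the vectors $g'_v$ with $v\in U\setminus\{y\}$.
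\end{proofclaim}

As every $g'_v$ vanishes on $F$, Claim~\ref{cl:span} implies that the restriction map $W^+\to\FF_2^F$ is onto. Let $W'$ be its kernel, and write $W^+=W'\oplus W''$, so that a basis of $W''$ restricts to a basis of $\FF_2^F$. If a vector vanishing on $F$ is expressed in terms of $W'$, this basis of $W''$, and the $g'_v$, then restricting to $F$ shows that the coefficients on the basis of $W''$ are zero. Therefore $W'\cup\{g'_v:v\neq y\}$ spans $(\KK')^{E'}$.

Choose $w_0\in W^+$ such that all edges of $F$ are directed from $x$ to $y$ in $D+w_0$. By induction, there is $w'\in W'$ such that the orientation of $H'$ inherited from $D+w_0+w'$ is acyclic. One of $w_0+w'$ and $w_0+w'+\mathbf 1_F$ belongs to $W$; call it $w$. In $D+w$ all edges of $F$ have the same direction, so a directed cycle of $D+w$ would contain an edge of $E'$. It would then give a closed directed walk of positive length in the acyclic orientation of $H'$. Hence $D+w$ is acyclic.
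\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:switch}]
For $X\subseteq V$, let $\delta_X\in\FF_2^E$ be the indicator vector of the edges with exactly one end in $X$. The span $W$ of $\{\delta_X:X\in\Pcal\}$ over $\FF_2$ consists of the vectors $\delta_S$ where $S$ is a union of parts, and $D+\delta_S=D^S$. It thus suffices to check the hypothesis of Lemma~\ref{lem:span}.

If it fails, some nonzero $\omega\in\KK^E$ is orthogonal to every $g_v$ and to every $\delta_X$ with $X\in\Pcal$. Put $\sigma(uv)=\omega(uv)/(t_u+t_v)$. The equality $\omega\cdot g_v=0$ is exactly~\eqref{S1}. Since we are in characteristic~$2$, for $X\in\Pcal$ we have
\[
0=\omega\cdot\delta_X=\sum_{v\in X}\sum_{u\in N(v)}(t_u+t_v)\,\sigma(uv)=\sum_{v\in X}\sum_{u\in N(v)}t_u\,\sigma(uv),
\]
where the last equality uses~\eqref{S1}. So $\sigma$ is a nonzero $t$-stress for generic $t$, a contradiction.
\end{proof}

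\section{Planar graphs}\label{sec:planar}

A {\bf triangle-forest} is a graph without cycles of length at least $4$. In a triangle-forest, two distinct triangles share at most one vertex, and an edge which lies in no triangle is a bridge. The only external result needed for Theorem~\ref{thm:main} is the following. It is due to Thomassen~\cite[Theorem~4.1]{Th}, and we use the formulation of Knauer, Rambaud, and Ueckerdt~\cite[Theorem~1]{KRU}.

\begin{theorem}[Thomassen~\cite{Th}, see also~\cite{KRU}]\label{thm:thomassen}
Let $T$ be a triangle of a planar graph $G$. Every mapping $V(T)\to\{1,2\}$ extends to a mapping $V(G)\to\{1,2\}$ in which both colour classes induce triangle-forests.
\end{theorem}

A {\bf triangulation} is a plane graph on at least three vertices in which every face is bounded by a triangle. A vertex is {\bf inside} a triangle $T$ if it lies in the bounded open region delimited by $T$. Let $G$ be a triangulation with outer triangle $xyz$. A partition $(A,B)$ of $V(G)$ is {\bf good} if
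\begin{enumerate}[label=$(\roman*)$]
\item $G[A]$ and $G[B]$ are triangle-forests, and
\item $x,y\in A$, and all common neighbours of $x$ and $y$ (in particular $z$) belong to $B$.
\end{enumerate}
An edge or a cycle of $G$ is {\bf pure} if it is contained in $G[A]$ or in $G[B]$. Thus every pure cycle is a triangle, and $xy$ is a pure edge lying in no pure triangle.

A good partition always exists. To see this, add a vertex $y'$ adjacent to $x$ and $y$ in the outer face, and apply Theorem~\ref{thm:thomassen} with $x,y,y'$ all coloured $1$. A common neighbour $w\neq y'$ of $x$ and $y$ cannot be coloured $1$, because of the cycle $(x,y',y,w)$.

\subsection{Splitting the pure triangles}

We first treat the case where every pure triangle bounds a face. Kalai, Nevo, and Novik~\cite{KNN} proved that planar bipartite graphs carry no stress in the sense of bipartite rigidity. The proof below adapts their contraction argument. The additional point is that each pure triangle leaves enough room to tie two of its vertices together.

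\begin{lemma}\label{lem:free}
Let $G$ be a triangulation with outer triangle $xyz$, and let $(A,B)$ be a good partition such that no vertex is inside a pure triangle. Then there is a set of edges $P$, consisting of $xy$ and exactly one edge of each pure triangle, such that $(G[A,B],\Pcal)$ is stress-free, where $\Pcal$ is the partition of $V(G)$ into the components of $(V(G),P)$.
\end{lemma}
\begin{proof}
We use induction on $|V(G)|$. If $G$ is a triangle, then $G[A,B]$ is the path $xzy$, and~\eqref{S1} at $x$ and $y$ forces every stress to be zero. Assume now that $|V(G)|\geq4$.

\begin{claim}\label{cl:edge}
Some pure edge has an end outside $\{x,y,z\}$ and lies in exactly two triangles of $G$.
\end{claim}
\begin{proofclaim}
Among the triangles with at least one vertex inside, such as $xyz$, let $T$ have the fewest vertices inside. Let $e$ be an edge with an end inside $T$. A triangle containing $e$ lies in the closed disc bounded by $T$ and has fewer vertices inside than $T$. So it has none, and it bounds a face. Hence $e$ lies in exactly two triangles.

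It remains to see that one such edge is pure. Suppose not, and let $v$ be a vertex inside $T$. All neighbours of $v$ lie in the part not containing $v$. As they span a cycle, each of them is incident with a pure edge, so none is inside $T$. Therefore $N(v)=V(T)$, and $T$ is a pure triangle with a vertex inside, a contradiction.
\end{proofclaim}

Let $e=uv$ be given by Claim~\ref{cl:edge}, with $v\notin\{x,y,z\}$. Contract $v$ into $u$ and merge the two resulting pairs of parallel edges. This gives a triangulation $G'$ with outer triangle $xyz$, whose faces correspond to the faces of $G$ not incident with $e$. Let $A'=A\setminus\{v\}$ and $B'=B\setminus\{v\}$.

\begin{claim}\label{cl:good}
The partition $(A',B')$ of $G'$ is good, and the contraction maps the pure triangles of $G$ not containing $e$ bijectively onto the pure triangles of $G'$.
\end{claim}
\begin{proofclaim}
Since $e$ is pure, a pure cycle of $G'$ of length $k$ comes either from a pure cycle of $G$ of length $k$ not containing $e$, or from a pure cycle of length $k+1$ containing $e$. Hence $k=3$ and the first case occurs. Conversely, a pure triangle of $G$ not containing $e$ is mapped to a pure triangle. Two distinct ones have distinct images, as otherwise they would share an edge. Finally, $xy$ is the only edge of $G$ mapped to $xy$, since otherwise $u\in\{x,y\}$ and $v\in A$ would be a common neighbour of $x$ and $y$. So $xy$ lies in no pure triangle of $G'$.
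\end{proofclaim}

By Claim~\ref{cl:good}, every pure triangle of $G'$ bounds an inner face. Let $P'$ and $\Pcal'$ be given by induction. Let $P$ consist of $xy$, of the edge corresponding to an edge of $P'$ in each pure triangle of $G$ not containing $e$, and of $e$ itself if $e$ lies in a pure triangle. Then $P$ has the required form. Every edge of $P$ is mapped to an edge of $P'$ or to a vertex, so the preimage of a part of $\Pcal'$ is a union of parts of $\Pcal$.

Choose $t$ generic on $V(G')$ and set $t_v=t_u$. Let $\sigma$ be a $t$-stress of $(G[A,B],\Pcal)$. We show that $\sigma=0$. For an edge $f$ of $G'[A',B']$, let $\sigma'(f)$ be the sum of $\sigma$ over the one or two edges mapped to $f$. Since $t_v=t_u$, each equation~\eqref{S1} or~\eqref{S2} for $\sigma'$ is a sum of equations of the same type for $\sigma$. So $\sigma'$ is a $t$-stress of $(G'[A',B'],\Pcal')$, and therefore $\sigma'=0$. Consequently, $\sigma$ vanishes except possibly on the edges $ub$ and $vb$ where $b$ is a common neighbour of $u$ and $v$ in $G[A,B]$, and $\sigma(ub)=\sigma(vb)$ for each such $b$.

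There are at most two such vertices $b$. If there is at most one, then~\eqref{S1} at $u$ gives $\sigma=0$. Suppose that there are two, $b$ and $b'$. Then $e$ lies in no pure triangle, so it is a bridge of $G[A]\cup G[B]$ and $e\notin P$. As all edges of $P$ are pure, the part $X\in\Pcal$ containing $u$ contains none of $v,b,b'$. Now~\eqref{S1} at $u$ and~\eqref{S2} for $X$ read
\[
\sigma(ub)+\sigma(ub')=0\qquad\text{and}\qquad t_b\,\sigma(ub)+t_{b'}\,\sigma(ub')=0.
\]
Since $t_b\neq t_{b'}$, both values are zero, and so $\sigma=0$.
\end{proof}

\begin{corollary}\label{cor:split}
Let $G$ and $(A,B)$ be as in Lemma~\ref{lem:free}, and let $D$ be an orientation of $G$. Then there is a set $S\subseteq V(G)$ such that $D^S[A,B]$ is acyclic, $S$ contains both or neither of $x$ and $y$, and every pure triangle has a vertex in $S$ and a vertex outside $S$.
\end{corollary}
\begin{proof}
Let $P$ and $\Pcal$ be given by Lemma~\ref{lem:free}. The edges of $P$ are pure, and $P$ contains only one edge of each pure cycle, so $P$ is a forest. Hence there is a set $S_0$ containing neither $x$ nor $y$, and containing exactly one end of every other edge of $P$. Theorem~\ref{thm:switch}, applied to $D^{S_0}[A,B]$, gives a union $S_1$ of parts of $\Pcal$ such that $D^S[A,B]$ is acyclic, where $S$ is the symmetric difference of $S_0$ and $S_1$. An edge of $P$ has exactly one end in $S$ if and only if it has exactly one end in $S_0$, so $S$ is as required.
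\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Call an acyclic dicolouring {\bf arboreal} if each colour class induces a forest. Every oriented planar graph is a subdigraph of an orientation of a triangulation, so Theorem~\ref{thm:main} is a consequence of the following statement.

\begin{theorem}\label{thm:strong}
Let $D$ be an orientation of a triangulation $G$ with outer triangle $xyz$. Then $D$ has an arboreal acyclic $4$-dicolouring $\varphi$ such that $\varphi(x)=\varphi(y)=1$, $\varphi(z)=3$, and no cycle of $G$ through the edge $xy$ has all its colours in $\{1,2\}$.
\end{theorem}
\begin{proof}
We use induction on $|V(G)|$. Fix a good partition $(A,B)$. The open discs bounded by two triangles of a plane graph are nested or disjoint. Let $T_1,\dots,T_m$, with $m\geq0$, be the pure triangles whose discs are maximal among those of pure triangles. For $h\in[m]$, let $G_h$ be the triangulation induced by $T_h$ and the vertices inside it. Since $xyz$ is not pure, $G_h$ has fewer vertices than $G$. Let $G_0$ be the triangulation obtained from $G$ by deleting the vertices inside $T_1,\dots,T_m$. For $0\leq h\leq m$, let $D_h=D[V(G_h)]$.

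\medskip
{\bf Colouring $G_0$.} The restriction $(A_0,B_0)$ of $(A,B)$ to $G_0$ is good. Its pure triangles are exactly $T_1,\dots,T_m$, and no vertex of $G_0$ is inside any of them. Let $S$ be given by Corollary~\ref{cor:split} for $D_0$, and call $S$ and $V(G_0)\setminus S$ the two {\bf sides}. Assign colour $1$ to the side containing $x$ and $y$, and colour $2$ to the other side. Likewise, assign colour $3$ to the side containing $z$, and colour $4$ to the other side. Each vertex of $A_0$ receives the colour in $\{1,2\}$ assigned to its side, and each vertex of $B_0$ receives the colour in $\{3,4\}$ assigned to its side. We refer to $\{1,2\}$ and $\{3,4\}$ as the two {\bf palettes}.

Let $<$ be a linear order of $V(G_0)$ in which every arc of $D_0^S[A_0,B_0]$ goes forward. For colours $i,j$ from different palettes, let $<_{ij}$ be the order $<$ if $i$ and $j$ are assigned to the same side, and its reverse otherwise. Note that $<_{ij}$ and $<_{ji}$ are the same order. The following properties are immediate.
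\begin{enumerate}[label=(\alph*)]
\item\label{p:arc} If $i,j$ are from different palettes, every arc of $D_0$ whose ends are coloured $i$ and $j$ goes forward in $<_{ij}$.
\item\label{p:rev} If $\{j,k\}$ is the palette not containing $i$, then $<_{ik}$ is the reverse of $<_{ij}$.
\end{enumerate}

{\bf Colouring $G_h$ for $h\geq1$.} The triangle $T_h$ meets both sides. So we can write $T_h=uvw$, where $u,v$ have the same colour $i$, and $w$ has the other colour $i'$ of the same palette. By induction, $D_h$ has an arboreal acyclic $4$-dicolouring $\psi$ such that $\psi(u)=\psi(v)=1$, $\psi(w)=3$, and no cycle of $G_h$ through $uv$ has all its $\psi$-colours in $\{1,2\}$.

Under $\psi$, there cannot be directed paths alternating between $1$ and $4$ both from $u$ to $v$ and from $v$ to $u$. Exchanging the names of $u$ and $v$ if necessary, assume that there is none from $v$ to $u$. By~\ref{p:rev}, we can name the colours of the palette not containing $i$ as $j,k$ in such a way that $u<_{ij}v$. We colour $G_h$ according to $\psi$, after permuting the colours by
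\[
1\mapsto i,\qquad 2\mapsto k,\qquad 3\mapsto i',\qquad 4\mapsto j.
\]
This agrees on $T_h$ with the colouring of $G_0$. Doing so for every $h\in[m]$, we obtain a colouring $\varphi$ of $D$ with $\varphi(x)=\varphi(y)=1$ and $\varphi(z)=3$, whose restriction to each of $D_1,\dots,D_m$ is an arboreal acyclic dicolouring.

\begin{claim}\label{cl:cross}
No directed cycle of $D$ alternates between two colours $p,q$ from different palettes.
\end{claim}
\begin{proofclaim}
Let $h\in[m]$, and let $Q$ be a directed path of $D_h$ which joins two distinct vertices of $T_h$ and alternates between $p$ and $q$. We first show that the initial vertex of $Q$ precedes its terminal vertex in $<_{pq}$. We keep the notation used to colour $G_h$. Only one of $p,q$ belongs to $\{i,i'\}$, so the two ends of $Q$ have the same colour. Hence they are $u$ and $v$, and $\{p,q\}$ is $\{i,j\}$ or $\{i,k\}$. In the latter case, $Q$ and the edge $uv$ would form a cycle with all its $\psi$-colours in $\{1,2\}$. So $\{p,q\}=\{i,j\}$. Then $Q$ goes from $u$ to $v$, and indeed $u<_{ij}v$.

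Suppose now that a directed cycle $C$ alternates between $p$ and $q$. It is contained in none of $D_1,\dots,D_m$, so it has at least two vertices in $G_0$. These vertices cut $C$ into directed paths. Each of them is an arc of $D_0$, or a path of some $D_h$ joining two distinct vertices of $T_h$. By~\ref{p:arc} and the previous paragraph, each of them goes forward in the linear order $<_{pq}$, which is impossible.
\end{proofclaim}

\begin{claim}\label{cl:palette}
If all colours on a cycle $C$ of $G$ belong to one palette, then $C\subseteq G_h$ for some $h\in[m]$.
\end{claim}
\begin{proofclaim}
If $C\subseteq G_0$, then $C$ is pure, so it is one of the triangles $T_h$. Otherwise, $C$ has a vertex inside some $T_h$. Suppose that $C\not\subseteq G_h$. Then $C$ contains a path of length at least $2$ which joins two distinct vertices of $T_h$, has no internal vertex in $G_h$, and has all its colours in one palette. Let $Q$ be a shortest path of $G$ with these properties.

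Assume that $Q$ has a vertex inside some $T_g$, where necessarily $g\neq h$. Then $Q$ meets $T_g$ both before and after this vertex, in two vertices which are adjacent in $G$. These two vertices are not both ends of $Q$, since $T_g$ and $T_h$ share at most one vertex. Using the edge between them therefore gives a shorter path with the same properties, a contradiction.

Hence $Q\subseteq G_0$, and so $Q$ lies in the same part of $(A,B)$ as $T_h$. Together with the path of length $2$ of $T_h$ between its ends, $Q$ forms a pure cycle of length at least $4$, a contradiction.
\end{proofclaim}

By Claim~\ref{cl:palette}, a monochromatic cycle of $G$, or a directed cycle of $D$ alternating between the two colours of a palette, would lie in some $G_h$ with $h\geq1$. There is no such cycle in $G_h$. With Claim~\ref{cl:cross}, this shows that $\varphi$ is an arboreal acyclic dicolouring.

Finally, a cycle through $xy$ with all its colours in $\{1,2\}$ would also lie in some $G_h$ with $h\geq1$. As $x$ and $y$ are not inside any triangle, $xy$ would be an edge of the pure triangle $T_h$. This is impossible because $(A,B)$ is good.
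\end{proof}

\section{Graphs of bounded treewidth}\label{sec:tw}

This section is devoted to Theorem~\ref{thm:tw}. Let $\tau(k)$ be the maximum of $\dict$ over oriented graphs of treewidth at most $k$. A graph of treewidth at most $k$ is a subgraph of a chordal graph with chromatic number at most $k+1$, and every proper colouring of a chordal graph is acyclic. Hence $\tau(k)\leq k+1$. Clearly $\tau(1)=1$. Graphs of treewidth $2$ are $2$-degenerate, so Theorem~\ref{thm:switch} (or~\cite[Section~6]{BPY}) and the directed triangle give $\tau(2)=2$. The next two lemmas settle the remaining cases.

\begin{lemma}\label{lem:tw3}
Every oriented graph of treewidth at most $3$ has an arboreal acyclic $3$-dicolouring.
\end{lemma}
\begin{proof}
After adding vertices and arcs, we may assume that the underlying graph is built from a triangle by repeatedly adding a vertex adjacent to the three vertices of a triangle. Along this construction, we maintain a colouring with $\{1,2,3\}$ and, for each pair $\{i,j\}$ of distinct colours, a linear order $<_{ij}$ of the vertices coloured $i$ or $j$, such that:
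\begin{enumerate}[label=$(\roman*)$]
\item each colour class induces a forest;
\item every arc whose ends have distinct colours $i,j$ goes forward in $<_{ij}$; and
\item if two adjacent vertices have colour $i$ and $\{i,j,k\}=\{1,2,3\}$, then $<_{ij}$ and $<_{ik}$ order them in opposite ways.
\end{enumerate}
The lemma follows from $(i)$ and $(ii)$. The initial triangle receives three distinct colours. Let $w$ be a new vertex, adjacent to the triangle $xyz$. By $(i)$, this triangle is not monochromatic.

\medskip
{\bf Case 1.} {\em The triangle has two colours, say $x,y$ are coloured $1$ and $z$ is coloured $2$.}

By $(iii)$, for some $j\in\{2,3\}$ we can insert $w$ in $<_{1j}$ so that the two arcs between $w$ and $\{x,y\}$ go forward. Do so, and give $w$ colour $j$. It remains to insert $w$ in $<_{23}$. We put it before or after $z$, so as to satisfy $(ii)$ for $w,z$ if $j=3$, and $(iii)$ for $w,z$ if $j=2$.

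\medskip
{\bf Case 2.} {\em The triangle has three colours.}

Every oriented triangle contains a directed path of length $2$. So we may assume that $yx$ and $xz$ are arcs, and that $x,y,z$ are coloured $1,2,3$ respectively. Then $y<_{12}x$ and $x<_{13}z$. Give $w$ colour $1$. Insert it immediately before or after $y$ in $<_{12}$, and immediately before or after $z$ in $<_{13}$, as required by $(ii)$. Then $w<_{12}x$ and $x<_{13}w$, so $(iii)$ holds.

\medskip
In both cases $w$ has at most one neighbour of its own colour, so $(i)$ is preserved.
\end{proof}

The inequality $\tau(3)\geq3$ also follows from the planar example of~\cite[Section~7]{BPY}, which has treewidth $3$. We obtain all the lower bounds from a single construction.

\begin{lemma}\label{lem:twlower}
We have $\tau(3)\geq3$, and $\tau(k)\geq k+1$ for every $k\geq4$.
\end{lemma}
\begin{proof}
We use induction on $k\geq3$. Let $U_0$ be a tournament on $k+1$ vertices. Obtain $U_{n+1}$ from $U_n$ by adding, for every clique $K$ of $U_n$ with $|K|\leq k$ and every $I\subseteq K$, a new vertex with in-neighbourhood $I$ and out-neighbourhood $K\setminus I$. Each $U_n$ has treewidth $k$. Let $U$ be the infinite oriented graph $\bigcup_nU_n$. For every clique $K$ of $U$ with $|K|\leq k$ and every $I\subseteq K$, infinitely many vertices are dominated by $I$ and dominate $K\setminus I$. When $K$ is clear from the context, we let $p_I$ be one of them.

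Let $r=2$ if $k=3$, and $r=k$ otherwise. Suppose for a contradiction that $\tau(k)\leq r$. By K\H{o}nig's infinity lemma, $U$ has an acyclic $r$-dicolouring $\varphi$.

For adjacent vertices $a,b$, let $L(a,b)=N^+(a)\cap N^-(b)$. This set contains a copy of every oriented graph of treewidth at most $k-2$. Indeed, after adding arcs, the vertices of such a graph can be ordered so that the earlier neighbours of each vertex form a clique of size at most $k-2$, and we can embed them one at a time. Moreover,
\begin{equation}\label{eq:star}
\text{if $\varphi(a)=\varphi(b)$, then no colour appears on both $L(a,b)$ and $L(b,a)$,}\tag{$\star$}
\end{equation}
as otherwise a directed $4$-cycle is monochromatic or alternating. In particular, if $K$ is a monochromatic clique and $\varphi(p_I)=\varphi(p_J)$, then $I\subseteq J$ or $J\subseteq I$. Since $r\leq k$, two vertices $x,y$ of $U_0$ have the same colour.

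\medskip
{\bf Case 1.} {\em $k=3$.}

No triangle $K$ is monochromatic, since the three vertices $p_I$ with $|I|=1$ would have distinct colours. So the nonempty sets $L(x,y)$ and $L(y,x)$ both avoid the colour $\varphi(x)$. As $r=2$, this contradicts~\eqref{eq:star}.

\medskip
{\bf Case 2.} {\em $k=4$.}

No clique $K$ of size $4$ is monochromatic, since the six vertices $p_I$ with $|I|=2$ would have distinct colours. Suppose that a triangle $K=\{a,b,c\}$ is coloured $1$. Then no $p_I$ has colour $1$. So each of the triples $p_a,p_b,p_c$ and $p_{ab},p_{bc},p_{ca}$ uses all of the colours $2,3,4$, and equal colours occur only for comparable sets. Up to exchanging $b$ and $c$ and renaming colours, we have
\[
\varphi(p_a)=\varphi(p_{ab})=2,\qquad\varphi(p_b)=\varphi(p_{bc})=3,\qquad\varphi(p_c)=\varphi(p_{ca})=4.
\]
As $K$ is not a directed cycle, one of $ab,bc,ca$ is an arc, say $ab$ by cyclic symmetry. This arc excludes colour $1$ from $L(b,a)$. Since $p_a,p_{ca}\in L(a,b)$, colours $2$ and $4$ are excluded from $L(b,a)$ by~\eqref{eq:star}. So $L(b,a)$ is monochromatic, although it contains a directed triangle.

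Hence no triangle is monochromatic, and only three colours appear on $L(x,y)\cup L(y,x)$. By~\eqref{eq:star}, one of these two sets is monochromatic. It contains a directed triangle, a contradiction.

\medskip
{\bf Case 3.} {\em $k\geq5$.}

By~\eqref{eq:star}, one of $L(x,y)$ and $L(y,x)$ uses at most $k/2$ colours, so $\tau(k-2)\leq k/2$. By induction $\tau(k-2)\geq k-2>k/2$, a contradiction.
\end{proof}

Lemmas~\ref{lem:tw3} and~\ref{lem:twlower} complete the proof of Theorem~\ref{thm:tw}.

\section{Remarks and open problems}\label{sec:remarks}

The main problem left is to decide whether three or four colours are needed for planar graphs. One could try to save a colour in our proof by making $B$ a single part of $\Pcal$, so that $B$ becomes monochromatic. This fails for a simple reason. If $G$ is a triangulation on $n$ vertices and both $A$ and $B$ induce trees, then $G[A,B]$ has $2n-4$ edges, while~\eqref{S1} and~\eqref{S2} would give at most $n+|A|+1$ equations. So there is a nonzero stress as soon as $|B|\geq6$.

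We also note that Conjecture~\ref{conj:planar} becomes false in a class only slightly larger than that of planar graphs.

\begin{proposition}\label{prop:k33}
Some oriented graph $D$ without a $K_{3,3}$ minor satisfies $\dict(D)\geq4$.
\end{proposition}
\begin{proof}
Start from a tournament on four vertices. For each ordered pair $(a,b)$ of distinct vertices of this tournament, add a new directed triangle which is dominated by $a$ and dominates $b$. The underlying graph is obtained by gluing copies of $K_5$ to $K_4$ along edges, so it has no $K_{3,3}$ minor. In an acyclic $3$-dicolouring, two of the four initial vertices, say $a$ and $b$, have the same colour. The triangles added for $(a,b)$ and $(b,a)$ each use at least two colours, so they have a colour in common. This gives a monochromatic or alternating directed $4$-cycle through $a$ and $b$, a contradiction.
\end{proof}

\begin{problem}
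Is $\dict(D)\leq4$ for every oriented graph $D$ without a $K_{3,3}$ minor?
\end{problem}

Neumann-Lara's Two Colour Conjecture asserts that every oriented planar graph has a partition $(A,B)$ into two acyclic sets. It is known for digraphs without directed triangles~\cite{LM}. Since $D[A,B]$ can always be switched to an acyclic digraph~\cite{FK,KNNW}, that conjecture implies $\dict(D)\leq4$, and Theorem~\ref{thm:main} establishes this consequence unconditionally. It is natural to ask whether the absence of directed triangles also helps with Conjecture~\ref{conj:planar}.

\begin{problem}
Is $\dict(D)\leq3$ for every oriented planar graph $D$ without directed triangles?
\end{problem}

Finally, the colourings given by Theorem~\ref{thm:main} and Lemma~\ref{lem:tw3} are arboreal. We do not know whether Theorem~\ref{thm:main} is best possible in this stronger form.

\begin{problem}
Is there an oriented planar graph with no arboreal acyclic $3$-dicolouring?
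\end{problem}

\end{document}
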